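# $p$-adic triangle groups without Čerednik–Drinfeld uniformization

Claude

*Autonomous unpublished manuscript*

## Introduction.

### Purpose of this paper.

Let $e=(e_0,e_1,e_\infty)$ be a triple of integers $\ge2$. Over $\mathbb C$, the triangle group $\Delta(e)$ uniformizes a sphere with three cone points, and it is also the projective monodromy group of a hypergeometric equation. André [A, III.5] takes the second property as the definition of the $p$-adic triangle group $\Delta_p(e)$. His book culminates in the bound $p\le5$ for infinite groups of this kind (III.5.3.8) and in the list of the arithmetic ones (III.5.5.5).

The known proofs use the $p$-adic uniformization of Shimura curves [Č], [D], [BZ] and Kato's classification of trees of groups [Ka]. We dispense with both. We also find that the statement needs a correction.

Call $\Delta_p(e)$ *standard* if the ratio of two solutions of the equation avoids the limit set of the group (1.3.1).

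**Theorem.**

(i) *For $p>5$, every $p$-adic triangle group is finite.*

(ii) *Let $\sum1/e_i<1$. Then $\Delta_p(e)$ exists and is arithmetic and standard if and only if $\Delta(e)$ is arithmetic and its quaternion algebra $B/E$ ramifies at a place $v\mid p$. The algebra of $\Delta_p(e)$ is then the totally definite algebra over $E$ of discriminant $\mathrm{disc}(B)/v$. Up to permutation, this gives $45$ triples for $p=2$, $16$ for $p=3$ and $9$ for $p=5$, listed in 3.3.2.*

(iii) *The group $\Delta_5(2,10,30)$ exists and is arithmetic, but it is not standard.*

Part (i) is [A, III.5.3.8] in full. The "if" half of (ii) gives the whole existence assertion of [A, III.5.5.5].

The completeness assertion of [A, III.5.5.5] is the "only if" half without the word "standard". **In that form it is false**, by (iii). So is [A, III.5.3.7], from which André deduces both completeness and (i). The proof of III.5.3.7 claims that every $\Delta_p(e)$ is standard. It treats the convergence $\tau(\gamma_nt)\to\tau(s)$, for an étale map $\tau$, as if it forced the points $\gamma_nt$ to approach $s$. We prove completeness for standard groups, and we do not classify the others.

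### Contents of this paper.

Section 1 translates the differential equation into geometry.

Section 2 proves (i). The points whose stabilizer has order divisible by $p$ form a connected set, and for $p>5$ this forces the group to be finite.

Section 3 proves (ii). An orbifold of genus $0$ with three cone points has no moduli. To uniformize it $p$-adically, it is therefore enough to compare signatures, which classical quaternion arithmetic allows us to do.

Section 4 proves (iii) by gluing two disks. It is not needed for (i) or (ii).

### Earlier work.

The definitions and the list are André's, and Section 1 reworks the valid part of his arguments in [A, III.5.3]. Kato [Ka] proved (i) for orbifolds covered by Mumford curves. The group used in Section 4 is of his type $A_5*_{D_5}D_{30}$, which he attaches to $(2,3,30)$.

Lemma 2.1.2 is a form of Raynaud's observation that, in bad reduction, étale components occur only at the tails [R]. Attaching tails to an auxiliary covering is also a technique of [R] and [W]. The interchange of local invariants is Čerednik's idea, and the adelic description of CM points is classical. The example in (iii) resembles the exotic complex projective structures of [G].

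Like André, we quote Takeuchi's list of complex arithmetic triangle groups [T]. Analytic spaces are Berkovich spaces over $\mathbb C_p$.

## 1. Schwarz orbifolds and their developments.

> *Abstract:* A $p$-adic triangle group amounts to an equivariant étale map to the line.

### 1.1. Orbifolds, over $\mathbb C$ or $\mathbb C_p$.

**1.1.1.** An *orbifold* is a smooth projective curve with finitely many cone points $x$, of orders $e(x)\ge2$. We put $e(x)=1$ elsewhere. Its *signature* consists of its genus $g$ and these orders. Its Euler characteristic is
$$\chi=2-2g-\sum(1-1/e(x)).$$
A *covering* is a finite morphism $f$ whose ramification index at each $x$ is $e(f(x))/e(x)$.

We write $\mathcal S(e)$ for $\mathbb P^1$ with orders $e_0,e_1,e_\infty$ at $0,1,\infty$. Every orbifold of that signature is isomorphic to it.

Over $\mathbb C$, if $\chi<0$, then $\mathcal S(e)=\mathfrak h/\Delta(e)$, where $\mathfrak h$ is the upper half-plane. Coverings $\mathcal S(e)\to\mathcal S(e')$ then correspond to inclusions $\Delta(e)\subset\Delta(e')$ of finite index. Since $\mathbb C\cong\mathbb C_p$ as fields, such a covering exists over one field if and only if it exists over the other.

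**Lemma 1.1.2.** *If $\chi(\mathcal S(e))<0$, every orbifold $Y$ covered by $\mathcal S(e)$ is some $\mathcal S(e')$.*

*Proof.* Quadratic differentials with at most simple poles at the cone points pull back to differentials of the same kind. On $\mathcal S(e)$ these all vanish, because a nonzero quadratic differential on $\mathbb P^1$ has degree $-4$. If $Y$ has $n$ cone points, Riemann–Roch gives $3g-3+n\le0$. As $\chi(Y)<0$, we get $(g,n)=(0,3)$. ∎

### 1.2. Developments.

**1.2.1.** Consider the hypergeometric equation with exponent differences $1/e_0,1/e_1,1/e_\infty$. Following [A, III.5.2.3], we say that $\Delta_p(e)$ *exists* if its étale sheaf of solutions is locally constant on $\mathbb P^1\setminus\{0,1,\infty\}$ and the projective monodromy group is discrete and finitely generated. That group is then $\Delta_p(e)$.

**Definition 1.2.2.** A *development* $(\Sigma,\Delta,\tau)$ of $\mathcal S(e)$ consists of:

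- a discrete finitely generated group $\Delta\subset PGL_2(\mathbb C_p)$;
- a connected smooth curve $\Sigma$ with a proper action of $\Delta$, whose orbifold quotient is $\pi:\Sigma\to\mathcal S(e)$;
- an equivariant étale map $\tau:\Sigma\to\mathbb P^1$.

Here *proper* means that each point $x$ has a finite stabilizer $\Delta_x$, and a $\Delta_x$-stable neighbourhood disjoint from its other translates.

**Lemma 1.2.3.** *The group $\Delta_p(e)$ exists if and only if $\mathcal S(e)$ has a development. In that case $\Delta=\Delta_p(e)$ up to conjugation, and $\tau$ is a ratio of solutions.*

*Proof.* Suppose that $\Delta_p(e)$ exists. The projective monodromy defines a Galois étale covering of $\mathbb P^1\setminus\{0,1,\infty\}$ [dJ]. On it, a ratio $\tau$ of independent solutions is an equivariant map to $\mathbb P^1$, étale because the Wronskian does not vanish.

At the cone point $i$, with local parameter $t$, one such ratio is $t^{1/e_i}$ times a convergent invertible power series. Over a small punctured disk, the covering is therefore a sum of Kummer coverings of degree $e_i$. Filling in their centres gives $\Sigma$.

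Conversely, take a development. The Schwarzian $\{\tau,z\}$ is $\Delta$-invariant, hence a rational function of the coordinate $z$ on $\mathcal S(e)$. It is regular away from the cone points. In a local parameter $t$ at the cone point $i$, the Schwarzian has leading term $(1-e_i^{-2})/2t^2$. The hypergeometric Schwarzian has the same properties. The difference is a quadratic differential with at most three simple poles, so it is zero.

Thus $\tau$ is a ratio of solutions. Up to rational powers of $z$ and $1-z$, a basis of solutions is $(d\tau/dz)^{-1/2}$ and $\tau(d\tau/dz)^{-1/2}$. These exist étale locally. Since $\Sigma$ is connected, the projective monodromy group is $\Delta$. ∎

### 1.3. Standard groups.

**1.3.1.** Let $\Gamma\subset PGL_2(\mathbb C_p)$ be finitely generated and discontinuous, and let $\Omega_\Gamma$ be the complement of its limit set. Then $\Gamma$ has a normal Schottky subgroup of finite index. So $\Omega_\Gamma/\Gamma$ is an orbifold, the quotient of a Mumford curve by a finite group [GP].

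A development, or its group, is *standard* if $\Delta$ is discontinuous and $\tau(\Sigma)\subset\Omega_\Delta$.

**Lemma 1.3.2.** *The orbifold $\mathcal S(e)$ covers $Y=\Omega_\Gamma/\Gamma$ if and only if it has a standard development whose group has finite index in $\Gamma$.*

*Proof.* Subgroups of finite index have the same limit set as $\Gamma$. Given a covering, take for $\Sigma$ a component of the normalization of $\mathcal S(e)\times_Y\Omega_\Gamma$, and for $\Delta$ its stabilizer. By the condition on ramification indices, the projection to $\Omega_\Gamma$ is étale and the orbifold quotient is $\mathcal S(e)$.

Conversely, $\tau$ induces a nonconstant map $\Sigma/\Delta\to Y$. It is a covering because $\tau$ is étale. ∎

Thus $\mathcal S(e)$ covers a quotient of a Mumford curve exactly when $\Delta_p(e)$ exists and is standard. This is the corrected form of [A, III.5.3.7].

## 2. The bound $p\le5$.

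> *Abstract:* The wild locus of a development is connected. For $p>5$ it singles out a normal subgroup of order $p$.

### 2.1. Tame disks.

**2.1.1.** Fix any development. Call $x\in\Sigma$, and also $\pi(x)$, *tame* if $p\nmid|\Delta_x|$, and *wild* otherwise. Since $\Delta_y\subset\Delta_x$ for $y$ near $x$, the tame points form an open set.

We use three basic facts: connected curves are arcwise connected; disks are simply connected; and a connected Galois étale covering of an annulus, of degree prime to $p$, is a Kummer covering. See [B1] and [B2, 6.3.5]. Disks are taken with radius in $|\mathbb C_p^\times|$.

**Lemma 2.1.2.** *Let $D\subset\mathbb P^1$ be an open disk with tame boundary point, containing at most one cone point. Then each component of $\pi^{-1}(D)$ is an open disk consisting of tame points.*

*Proof.* By Selberg's lemma, $\Delta$ has a torsion-free normal subgroup $\Gamma$ of finite index. Then $\Sigma\to\Sigma/\Gamma$ is a topological covering, and $\Sigma/\Gamma$ is finite over $\mathbb P^1$. Let $D'$ be a component of the preimage of $D$ in $\Sigma/\Gamma$.

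Write $D=\{|t|<1\}$, with the cone point, if any, at $t=0$. The boundary point is tame. So for $r$ close to $1$, the part of $D'$ above $r<|t|<1$ is a sum of Kummer coverings of degrees prime to $p$. Extend each of these to the Kummer covering of the disk $\{|t|>r\}\cup\{\infty\}$.

We obtain a connected finite covering of $\mathbb P^1$, branched at most over $0$ and $\infty$. It is algebraic, hence of the form $s^n=t$. It has only one point above $\infty$, so $p\nmid n$. Thus $D'$ is a disk, Galois over $D$ of degree prime to $p$.

The components above $D'$ in $\Sigma$ are copies of $D'$. The stabilizers of their points inject into $\mathrm{Gal}(D'/D)$. ∎

**Corollary 2.1.3.** *Let $\xi\in\mathbb P^1$ be the Gauss point. The union $W$ of $\pi^{-1}(\xi)$ and the set of wild points of $\Sigma$ is connected.*

*Proof.* Let $y\notin W$. Choose a tame point of type 2 strictly between $\pi(y)$ and $\xi$. It bounds an open disk containing $\pi(y)$. This disk lies in a residue class, so it contains at most one cone point.

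By 2.1.2, $y$ lies in an open disk of $\Sigma$ disjoint from $W$. That disk has one end, hence only one boundary point. An arc joining two points of $W$ cannot both enter and leave it. So every such arc stays in $W$. ∎

### 2.2. Proof of (i).

If $\xi$ is tame, Lemma 2.1.2 applied to the residue classes shows that there is no wild point. Then the discrete fibre $\pi^{-1}(\xi)=W$ is a single point, and $\Delta$ is finite.

Suppose that $\xi$ is wild and $p>5$. A finite subgroup of $PGL_2(\mathbb C_p)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Hence, for $x\in W$, the group $\Delta_x$ has a *unique* subgroup $P_x$ of order $p$. The map $x\mapsto P_x$ is locally constant, so it is constant by 2.1.3. Its value is therefore a normal subgroup of $\Delta$. Consequently $\Delta$ preserves the pair of fixed points of that subgroup, which we take to be $\{0,\infty\}$.

The differential $(d\tau/\tau)^2$ now descends to $\mathcal S(e)$. On $\Sigma$ it has order $0$ or $-2$ everywhere, since $\tau$ is étale. Its order $m$ at a point $x$ downstairs satisfies
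$$e(x)(m+2)\in\{2,0\}.$$
So it has no zero, it has a pole at each cone point, and that pole is double if $e(x)>2$. Its degree is $-4$, so $e=(2,2,n)$ up to permutation.

This orbifold is developed by $\mathbb P^1$ with the action of a finite dihedral group. By 1.2.3, $\Delta$ is finite. ∎

## 3. Arithmetic triangle groups, from $\mathbb C$ to $\mathbb C_p$ and back.

> *Abstract:* Interchanging two local invariants of a quaternion algebra does not change the signature. For triangle groups nothing more is needed.

### 3.1. Review of quaternion algebras.

**3.1.1.** Let $E$ be a totally real field, $\infty_0$ a real place, and $v\mid p$ a place with residue field $\mathbb F_q$. Let $B/E$ be a quaternion algebra split at $\infty_0$, and ramified at $v$ and at the other real places. Let $\bar B$ be obtained by interchanging the invariants at $\infty_0$ and $v$. It is totally definite and split at $v$, and every such algebra arises in this way.

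Let $\mathbb A$ be the ring of finite adeles of $E$ away from $v$. Identify $B\otimes\mathbb A$ with $\bar B\otimes\mathbb A$, and put
$$G=B^\times/E^\times,\qquad \bar G=\bar B^\times/E^\times,\qquad \mathbf G=(B\otimes\mathbb A)^\times/\mathbb A^\times .$$
The group $G$ acts on $\mathfrak h^\pm=\mathbb P^1(\mathbb C)\setminus\mathbb P^1(\mathbb R)$. Let $G^+$ be the stabilizer of $\mathfrak h$. The group $\bar G$ acts on $\Omega=\mathbb P^1\setminus\mathbb P^1(E_v)$.

For a compact open subgroup $K\subset\mathbf G$, put
$$X_K=G\backslash(\mathfrak h^\pm\times\mathbf G/K),\qquad Y_K=\bar G\backslash(\Omega\times\mathbf G/K).$$
These are finite sums of orbifolds, over $\mathbb C$ and $\mathbb C_p$ respectively. Among their components are $\mathfrak h/\Gamma_K$ and $\Omega/\bar\Gamma_K$, where $\Gamma_K=G^+\cap K$ and $\bar\Gamma_K=\bar G\cap K$ are cocompact lattices.

A subgroup of $PSL_2(\mathbb R)$, resp. $PGL_2(\mathbb C_p)$, is *arithmetic* if a conjugate of it is commensurable with some $\Gamma_K$, resp. $\bar\Gamma_K$. André also requires $\bar B$ to ramify at the other places above $p$. This changes nothing below, since in the fields that occur $v$ is the only place above $p$.

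**3.1.2.** We use the following classical facts; see [V], or [Vo, Chs. 14, 26, 28, 39].

(a) A quadratic extension $L/E$ embeds in a quaternion algebra if and only if no ramified place of the algebra splits in $L$. Any two embeddings are conjugate, and the same holds after tensoring with $\mathbb A$.

(b) By strong approximation and the norm theorem, the reduced norm identifies both $G^+\backslash\mathbf G/K$ and $\bar G\backslash\mathbf G/K$ with the finite group
$$C=\mathbb A^\times/E_+^\times\,\mathrm{Nr}(K).$$
Here $E_+^\times$ is the group of totally positive elements, and $\mathrm{Nr}(K)$ is the norm of the preimage of $K$ in $(B\otimes\mathbb A)^\times$.

(c) Let $n,d,h$ be the degree, discriminant and class number of $E$, and put
$$m=\frac{2d^{3/2}\zeta_E(2)}{(2\pi)^{2n}}\prod_{w\mid \mathrm{disc}\,\bar B}(Nw-1).$$
The right ideal classes of a maximal order of $\bar B$ have total mass $hm$, where a class with left order $\mathcal O'$ has mass $1/[\mathcal O'^\times:\mathcal O_E^\times]$ (Eichler). The norm one group of a maximal order of $B$ has coarea $4\pi(q-1)m$ in $\mathfrak h$ (Shimizu).

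**Lemma 3.1.3.** *Up to conjugation, an arithmetic group $\Delta$ has finite index in some $\Gamma_K$, resp. $\bar\Gamma_K$.*

*Proof.* An element of $\Delta$ conjugates a subgroup of finite index of a norm one group into that group. Such a subgroup spans the quaternion algebra over $E$. By Skolem–Noether, $\Delta$ therefore lies in $G^+$, resp. $\bar G$.

A compact open subgroup of $\mathbf G$ meets $\Delta$ in a subgroup of finite index, so it has finitely many $\Delta$-conjugates. Let $K_1$ be their intersection, and take $K=\Delta K_1$. ∎

### 3.2. Equality of signatures.

**Proposition 3.2.1.** *All components of $X_K$ and of $Y_K$ have the same signature.*

*Proof.* By (b), the components of each are indexed by $C$. We compare cone points, then Euler characteristics.

*Cone points.* A point of $\mathfrak h^\pm$ with nontrivial stabilizer in $G$ is an eigenline of a quadratic subfield $L\subset B$ in which $\infty_0$ does not split. Its stabilizer is $T=L^\times/E^\times$. The same holds for $\Omega$ and $\bar G$, with $v$ in place of $\infty_0$. By (a), the same fields $L$ occur on both sides, because
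$$\mathrm{Ram}(B)\cup\{\infty_0\}=\mathrm{Ram}(\bar B)\cup\{v\}.$$

Fix such an $L$, with embeddings in $\mathbb C$ and $\mathbb C_p$ extending those of $E$. Each embedding of $L$ in $B$ or $\bar B$ determines one point: the line on which $L$ acts through the fixed embedding. So the points belonging to $L$ form a single orbit under $G$, resp. $\bar G$.

By (a) again, the corresponding points of $X_K$ and of $Y_K$ are both parametrized by $T\backslash\mathbf G/K$. On both sides the class of $g$ has order $|T\cap gKg^{-1}|$. Hence $X_K$ and $Y_K$ have equally many cone points of each order.

These are shared equally among the components. Indeed, $(L\otimes\mathbb A)^\times$ acts on $T\backslash\mathbf G/K$ preserving orders, and it translates components through its norm in $C$. This norm is onto $C$: the field $L$ is totally imaginary and $v$ does not split in it, so by class field theory $E_v^\times$ and the norms from $L$ generate the idele class group of $E$.

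*Euler characteristics.* The components correspond to the fibres of the norm map from the full adelic quotient to $C$. These fibres are translates of one another, and $\chi$ is proportional to Haar measure. So $\chi$ too is shared equally, and it suffices to prove $\chi(X_K)=\chi(Y_K)$.

Passing to an open subgroup of $K$ multiplies both sides by its index. We may therefore take for $K$ the image of the adelic units of a maximal order $\mathcal O$ of $B$.

Let $h^+$ be the narrow class number of $E$. The curve $B^\times\backslash(\mathfrak h^\pm\times\hat B^\times/\hat{\mathcal O}^\times)$ has $h^+$ components. The group of each contains a norm one group with index $[\mathcal O_{E,+}^\times:\mathcal O_E^{\times2}]=h^+/h$, modulo scalars. By (c), its total area is $4\pi h(q-1)m$. It covers $X_K$ with degree $2h$: the centre contributes $h$, and $B_v^\times/E_v^\times\mathcal O_v^\times$ contributes $2$. Gauss–Bonnet gives
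$$\chi(X_K)=-(q-1)m .$$

Let $\mathcal T$ be the tree of $PGL_2(E_v)$, and count the cells of $\bar G\backslash(\mathcal T\times\mathbf G/K)$ with weight the inverse of the order of their stabilizer. The vertices are the ideal classes of (c), modulo the class group of $E$, so they have mass $m$. The edges have mass $(q+1)m/2$. A Mumford curve has twice the Euler characteristic of its graph. Hence
$$\chi(Y_K)=2m-(q+1)m=-(q-1)m. \qquad ∎$$

### 3.3. Proof of (ii).

**3.3.1.** Let $\Delta(e)$ be arithmetic, with $B$ ramified at $v\mid p$. By 3.1.3, $\mathcal S(e)$ covers some $\mathfrak h/\Gamma_K$, which is an $\mathcal S(e')$ by 1.1.2. Proposition 3.2.1 gives $\Omega/\bar\Gamma_K\cong\mathcal S(e')$ over $\mathbb C_p$. By 1.1.1 and 1.3.2, $\Delta_p(e)$ exists, is standard, and has finite index in $\bar\Gamma_K$.

Conversely, let $\Delta_p(e)$ be standard and arithmetic, with algebra $\bar B$. By 3.1.3 and 1.3.2, $\mathcal S(e)$ covers some $\Omega/\bar\Gamma_K$, which is an $\mathcal S(e')$. Proposition 3.2.1 gives $\mathfrak h/\Gamma_K\cong\mathcal S(e')$ over $\mathbb C$. By 1.1.1, a conjugate of $\Delta(e)$ has finite index in $\Gamma_K$. So $\Delta(e)$ is arithmetic with algebra $B$, which ramifies at $v$.

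**3.3.2.** According to Takeuchi [T], the cocompact arithmetic triangle groups whose algebra ramifies at a finite place are the following. Here $v_p$ is the only place of $E$ above $p$.

| $E$ | $\mathrm{disc}\,B$ | $e$, up to permutation |
|---|---|---|
| $\mathbb Q$ | $v_2v_3$ | (2,4,6), (2,6,6), (3,4,4), (3,6,6) |
| $\mathbb Q(\cos\frac\pi9)$ | $v_2v_3$ | (2,4,18), (2,18,18), (4,4,9), (9,18,18) |
| $\mathbb Q(\sqrt2)$ | $v_2$ | (2,3,8), (2,4,8), (2,6,8), (2,8,8), (3,3,4), (3,8,8), (4,4,4), (4,6,6), (4,8,8) |
| $\mathbb Q(\sqrt3)$ | $v_2$ | (2,3,12), (2,6,12), (3,3,6), (3,4,12), (3,12,12), (6,6,6) |
| $\mathbb Q(\sqrt5)$ | $v_2$ | (2,4,5), (2,4,10), (2,5,5), (2,10,10), (4,4,5), (5,10,10) |
| $\mathbb Q(\sqrt6)$ | $v_2$ | (3,4,6) |
| $\mathbb Q(\cos\frac\pi8)$ | $v_2$ | (2,3,16), (2,8,16), (3,3,8), (4,16,16), (8,8,8) |
| $\mathbb Q(\cos\frac\pi{10})$ | $v_2$ | (2,5,20), (5,5,10) |
| $\mathbb Q(\cos\frac\pi{12})$ | $v_2$ | (2,3,24), (2,12,24), (3,3,12), (3,8,24), (6,24,24), (12,12,12) |
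| $\mathbb Q(\sqrt2,\sqrt5)$ | $v_2$ | (2,5,8), (4,5,5) |
| $\mathbb Q(\sqrt3)$ | $v_3$ | (2,4,12), (2,12,12), (4,4,6), (6,12,12) |
| $\mathbb Q(\sqrt5)$ | $v_3$ | (2,5,6), (3,5,5) |
| $\mathbb Q(\cos\frac\pi{15})$ | $v_3$ | (2,5,30), (5,5,15) |
| $\mathbb Q(\sqrt5)$ | $v_5$ | (2,3,10), (2,5,10), (3,3,5), (5,5,5) |
| $\mathbb Q(\cos\frac\pi{15})$ | $v_5$ | (2,3,30), (2,15,30), (3,3,15), (3,10,30), (15,15,15) |

The rows involving $v_2$, $v_3$ and $v_5$ contain $45$, $16$ and $9$ triples. ∎

## 4. The group $\Delta_5(2,10,30)$.

> *Abstract:* We glue a dihedral disk to an icosahedral disk. The resulting development has an arithmetic group and is not standard.

### 4.1. Two finite groups.

**4.1.1.** Let $\zeta\in\mathbb C_5$ be a primitive $30$th root of unity. Put
$$\epsilon=\zeta^6,\qquad c=\epsilon+\epsilon^{-1},\qquad\lambda=\epsilon-1,\qquad\rho=|\lambda|=5^{-1/4}.$$
Then $c\equiv2$ modulo the maximal ideal, and $1+c^2=2-c=-\lambda^2/\epsilon$.

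Consider the following groups of homographies in the variable $\tau$:
$$H=\langle\epsilon\tau,\,-1/\tau\rangle,\qquad D=\langle\zeta\tau,\,-1/\tau\rangle,\qquad I=\Bigl\langle H,\ \frac{c-\tau}{1+c\tau}\Bigr\rangle .$$
The groups $H$ and $D$ are dihedral, of orders $10$ and $60$. The group $I\cong A_5$ is the icosahedral group in Klein's normal form [Kl]. Let $\Delta=\langle D,I\rangle$.

**4.1.2.** The group $D$ has good reduction in the coordinate $\tau$. The stabilizer in $D$ of the residue class $|\tau-c|<1$ is $H$.

For $I$, use the coordinate $u$ given by $\tau=c(1+\lambda u)$, and put $\kappa=-1/(\epsilon c^2)\equiv1$. The three generators become
$$\epsilon u+1,\qquad-\frac{u+\kappa\lambda}{1+\lambda u},\qquad-\kappa\,\frac{1+\lambda u}{u+\kappa\lambda}.$$
They reduce to $u+1$, $-u$ and $-1/u$. So $I$ reduces isomorphically onto $PSL_2(\mathbb F_5)$, and the stabilizer in $I$ of the residue class $|u|>1$ is $H$.

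The two residue classes meet in the annulus
$$A=\{\rho<|\tau-c|<1\}.$$
It has six disjoint translates under $D$, and six under $I$.

**Lemma 4.1.3.** *The group $\Delta$ is discrete and arithmetic.*

*Proof.* Let $L=\mathbb Q(\zeta)$, with real subfield $E=\mathbb Q(\cos\frac\pi{15})$. The prime $5$ is totally ramified in $E$, and the place $v$ above it is inert in $L$. Hence the matrices
$$\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},\qquad a,b\in L,$$
form a totally definite quaternion algebra $\bar B/E$ which is split at $v$.

The generators of $\Delta$ are represented in $\bar B$ by
$$\begin{pmatrix}1+\zeta&0\\0&1+\bar\zeta\end{pmatrix},\qquad\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad(\epsilon-\bar\epsilon)\begin{pmatrix}-1&c\\c&1\end{pmatrix}.$$
Their entries lie in $\mathbb Z[\zeta]$, and their determinants are units away from $5$. So $\Delta$ lies in some $\bar\Gamma_K$.

View the tree $\mathcal T$ of $\bar B_v^\times$ inside the Berkovich line. It has valence $6$, and its edges correspond to annuli of modulus $\rho$. Each of the finite groups $D$ and $I$ fixes a point of $\mathcal T$. Their reductions fix no point of $\mathbb P^1(\bar{\mathbb F}_5)$, so their only fixed points are the two boundary points of $A$.

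Thus the skeleton of $A$ lies in $\mathcal T$. Six translates of it issue from each of its ends, so these ends are vertices. As $A$ has modulus $\rho$, the skeleton is an edge, and its $\Delta$-translates fill $\mathcal T$. Hence $\Delta$ is cocompact, and has finite index in $\bar\Gamma_K$. ∎

### 4.2. Two quotient maps.

**4.2.1.** The quotient by $D$ is given by
$$J=(\tau^{30}+1)^2/4\tau^{30},$$
with ramification indices $2,2,30$ above $0,1,\infty$.

Let $i\equiv2$ be a square root of $-1$, so that $|i-c|=|1+c^2|=\rho^2$. In the disk $|\tau-c|<1$, the function $J$ has no pole. It has five double zeros $i\epsilon^k$ there, all in $|\tau-c|\le\rho$. Hence $|J|=|\tau-c|^{10}$ on $A$.

**4.2.2.** Let $j$ be a quotient map by $I$, with zeros at the points of order $3$ and poles at the points of order $5$. In the disk $|u|>1$, all stabilizers lie in $H$. So $j$ has no zero there, and its only poles there are $\tau=0,\infty$, which lie outside $A$. The disk $|u|\le1$ therefore contains $60$ zeros and $50$ poles. We scale $j$ so that $|j|=|\tau-c|^{10}$ on $A$.

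The third branch value of $j$ is $j(-i)$. The maximum principle for $1/j$ on the disk $|\tau-c|\ge1$ gives $|j(-i)|\ge1$. So $0$ is the only branch value in $|j|<1$.

**4.2.3.** Both $J$ and $j$ thus identify $A/H$ with the annulus $R=\{\rho^{10}<|\cdot|<1\}$. Counting degrees, we get
$$J^{-1}(R)=D\times^HA,\qquad j^{-1}(R)=I\times^HA,$$
where $\times^H$ denotes the induced space, a disjoint sum of translates. The function $J/j$ has absolute value $1$ on the annulus $A/H$. Since $p\ne3$, it has a cube root $r$ there.

### 4.3. Proof of (iii).

**4.3.1.** Consider
$$\varphi(t)=\frac{(t+27)(t+3)^3}{1728\,t}=1+\frac{(t^2+18t-27)^2}{1728\,t}.$$
It has ramification indices $(1,3)$, $(2,2)$, $(1,3)$ above $0,1,\infty$, and no other ramification. On the disk $|t+3|<1$ we can write $\varphi=s^3$, where $s$ is a coordinate with $|s|=|t+3|$.

Define two open disks, and a Galois covering of each:
$$U=\mathbb P^1\setminus\{|t+3|\le\rho^{10/3}\},\qquad \Sigma_U=\text{normalization of }\{(t,\tau):t\in U,\ \varphi(t)=J(\tau)\},$$
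$$V=\{|w|<1\},\qquad \Sigma_V=\text{normalization of }\{(w,\tau):w\in V,\ w^3=j(\tau)\}.$$
The Galois groups are $D$ and $I$.

The point $t=-3$ has been removed. So on $U$ each ramification index of $\varphi$ divides the corresponding index of $J$, and $\tau$ is étale on $\Sigma_U$. The covering $\Sigma_U\to U$ is branched exactly at $t=-27,\infty,0$, with indices $2,10,30$. It is connected, because the stabilizer of a component contains a rotation of order $30$ and a reflection.

By 4.2.2, $\tau$ is étale on $\Sigma_V$, and $\Sigma_V\to V$ is unbranched. The set $\{|j|<1\}$ is the complement of six closed disks, hence connected. So the stabilizer of a component of $\Sigma_V$ has index at most $3$ in $I\cong A_5$. It is therefore all of $I$, and $\Sigma_V$ is connected.

**4.3.2.** The relation $s=rw$ identifies the curves
$$\{(s,\tau):\tau\in A,\ s^3=J(\tau)\}\quad\text{and}\quad\{(w,\tau):\tau\in A,\ w^3=j(\tau)\},$$
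compatibly with $H$ and $\tau$. Passing to the quotient by $H$, it identifies the annulus $\rho^{10/3}<|s|<1$ of $U$ with the annulus $\rho^{10/3}<|w|<1$ of $V$, preserving absolute values.

Glue the disks $U$ and $V$ along these annuli. The result is a smooth proper curve with no loop and no point of positive genus, hence a projective line. With its three cone points, it is $\mathcal S(2,10,30)$.

By 4.2.3, the same identification glues $\Delta\times^D\Sigma_U$ to $\Delta\times^I\Sigma_V$. We obtain a curve $\Sigma$ with a proper action of $\Delta$, with quotient $\mathcal S(2,10,30)$, and with an equivariant étale map $\tau$. It is connected, since $\Sigma_U$ and $\Sigma_V$ are connected and meet, and $D$ and $I$ generate $\Delta$.

By 1.2.3 and 4.1.3, $\Delta_5(2,10,30)$ exists and is the arithmetic group $\Delta$. The triple $(2,10,30)$ is absent from 3.3.2, so by (ii) this group is not standard. ∎

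*Remark.* One can also see the last point directly. The map $\tau$ takes the value $i$ above $t=-27$, and $i$ is a fixed point of $-1/\tau$. The matrix of this involution has eigenvalues $\pm i\in\mathbb Q_5$. Its fixed points are therefore ends of $\mathcal T$, that is, limit points of $\Delta$.
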